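\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Strictly $n$-regular quadratic forms]{A short proof of the finiteness theorem for positive definite strictly $n$-regular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Marino (2017) proved that, for each $n \geq 2$, the positive definite strictly $n$-regular integral quadratic forms in $n+4$ variables fall into finitely many similarity classes. We give a short proof which is the same for all $n$. It needs neither Watson transformations nor any earlier result on regular forms. Its main step is to solve one quadratic equation over $\Q_p$.
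\end{abstract}

\maketitle

\section{Introduction}

A basic question about an integral quadratic form is how far local information determines the forms that it represents. A form $f$ in $m$ variables \emph{represents} a form $g$ in $n$ variables if $g(\mathbf y) = f(\mathbf y T)$ for an integral $n \times m$ matrix $T$, and it does so \emph{primitively} if the rows of $T$ are part of a basis of $\Z^m$. Local information cannot distinguish $f$ from the other members of its \emph{genus}, that is, from the forms equivalent to it over $\R$ and over every $\Z_p$. One calls $f$ \emph{$n$-regular} if every $n$-ary form represented by a member of the genus is represented by $f$ itself, and \emph{strictly $n$-regular} if the same is true for primitive representations.

The study of $1$-regular forms goes back to Dickson \cite{Di}. For positive definite forms, finiteness up to similarity was proved by Watson \cite{W} for $1$-regular ternary forms, by Earnest \cite{E94} for $2$-regular quaternary forms, and by Chan and Oh \cite{CO} for $n$-regular forms in $n+3$ variables, $n \geq 2$. It fails for $1$-regular quaternary forms \cite{E95}, but Earnest, Kim and Meyer \cite{EKM} showed that it holds for the strictly $1$-regular ones. Chan and Marino then obtained the following theorem, and our purpose is to give a simpler proof of it.

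\begin{thm}[{\cite[Theorem 1.1]{CM}}] \label{main}
Let $n \geq 2$. Up to similarity, the number of positive definite strictly $n$-regular integral quadratic forms in $n+4$ variables is finite.
\end{thm}

The statement is false for $n = 1$; see \cite[Section 1]{CM}. For $n = 2$ the number of variables cannot be raised. Indeed, the sum of six squares primitively represents every positive definite binary form with integral Gram matrix \cite{OY}, so $x_1^2 + \cdots + x_6^2 + ax_7^2$ is strictly $2$-regular for every positive integer $a$.

We work with lattices, in the notation of \cite{OM}. A \emph{lattice} is a $\Z$-lattice $L$ on a positive definite quadratic space $\Q L$ over $\Q$, with bilinear form $B$ and quadratic map $Q(x) = B(x,x)$. Its discriminant $d(L)$ is its Gram determinant, and the zero lattice has discriminant $1$. We call $L$ \emph{integral} if $B(L,L) \subseteq \Z$, and \emph{normalized} if $Q(L)$ generates $2\Z$. Normalized lattices are integral, and every nonzero lattice can be normalized by scaling $Q$. A sublattice $K$ of $L$ is \emph{primitive} if $K = L \cap \Q K$, or equivalently if it is a direct summand. A nonzero vector $y$ is primitive if $\Z y$ is, that is, if $y \in L_p \setminus pL_p$ for all primes $p$. The genus $\gen(L)$ consists of the lattices $L'$ on $\Q L$ with $L'_p \cong L_p$ for all $p$. Thus $L$ is strictly $n$-regular when every primitive sublattice of rank $n$ of a lattice in $\gen(L)$ is isometric to a primitive sublattice of $L$. Scaling does not affect this property.

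Given $L$ of rank $m$, we choose $x_1, \ldots, x_m$ in turn so that $x_{k+1}$ is a shortest vector of $L$ outside the primitive sublattice
\[
M_k = L \cap (\Q x_1 + \cdots + \Q x_k), \qquad M_0 = 0.
\]
The numbers $\mu_k = \mu_k(L) = Q(x_k)$ are the successive minima of $L$, and the first $k$ of them are those of $M_k$. The inequalities of Hadamard and Minkowski \cite[Chapter 12]{Ca} state that
\begin{equation} \label{mink}
d(L) \leq \mu_1 \cdots \mu_m \leq C_m\, d(L),
\end{equation}
where $C_m$ depends only on $m$. Integral lattices of given rank and bounded discriminant lie in finitely many isometry classes \cite[103:4]{OM}. Our task is therefore to bound the successive minima of a normalized strictly $n$-regular lattice of rank $n+4$.

In \cite{CM}, the first $n+3$ minima are bounded using only $n$-regularity. This relies on bounds from \cite{CEO, CO}, on Watson transformations, and on O'Meara's criteria for local integral representations. Strictness enters at the last minimum, where $n = 2$ and $n \geq 3$ are treated separately. We use strictness from the start. The point is that a sublattice of rank less than $n$ has an orthogonal complement of dimension at least $5$, which is isotropic at every prime $p$. This allows us to multiply the discriminant of a primitive sublattice by one of two prescribed powers of $p$, whatever the structure of $L_p$ may be (Proposition \ref{key}). That one statement controls all the minima. In Section \ref{three} it gives $\mu_3 \ll \mu_1$, after which the P\'olya--Vinogradov inequality bounds $\mu_1$. In Section \ref{proof} it bounds each later minimum in terms of the earlier ones.

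Several of the ideas used here are known. Modifying a sublattice at one prime, and using an anisotropic complement to keep the result out of $M_k$, is how Chan and Marino bound the last minimum. The proof of \cite[Proposition 5.1]{CM}, which works at an odd prime where $M_k$ is unimodular, is the closest precursor of Proposition \ref{key}. Lemmas \ref{descent}, \ref{escape}, \ref{aniso} and \ref{obstruction} below are variants of \cite[Lemmas 2.1, 2.4, 2.5 and 6.1]{CM}, and we prove them in full. Moving within a genus by a change at one prime is familiar from Kneser's method of neighbors \cite{Kn}. The count in Lemma \ref{small} follows Earnest \cite{E94}; see \cite[Section 2]{HK} for a version based on the P\'olya--Vinogradov inequality.

\section{Preliminaries}

Besides Witt's theorem and Hilbert reciprocity, we use the following textbook facts.

\begin{enumerate}
\item[(F1)] A quadratic space of dimension at least $5$ over $\Q_p$ is isotropic \cite[63:19]{OM}. Hence, by the Hasse--Minkowski theorem, a positive definite space of dimension at least $4$ over $\Q$ represents every positive rational number.
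\item[(F2)] Every element of $1 + 4p\Z_p$ is a square \cite[63:1]{OM}.
\item[(F3)] For odd $p$, every $\Z_p$-lattice has an orthogonal basis. A unimodular one represents all units if its rank is at least $2$, and all of $\Z_p$ if its rank is at least $3$ \cite[\S 92]{OM}.
\item[(F4)] A positive integer represented by $L_p$ for all $p$ is represented by some lattice in $\gen(L)$ \cite[102:5]{OM}.
\end{enumerate}

\begin{lem} \label{descent}
A strictly $n$-regular lattice $L$ of rank at least $n$ is strictly $r$-regular for $1 \leq r \leq n$.
\end{lem}

\begin{proof}
A direct summand of rank $r$ of $L' \in \gen(L)$ is a direct summand of one of rank $n$, and the latter is isometric to a direct summand of $L$.
\end{proof}

\begin{lem} \label{escape}
If a sublattice $K$ of $L$ of rank $r$ is not contained in $M_k$, then $\mu_1^{r-1} \mu_{k+1} \leq C_r\, d(K)$.
\end{lem}

\begin{proof}
Since $M_k$ is primitive, it cannot contain $r$ independent vectors of $K$. So $\mu_r(K) \geq \mu_{k+1}$. The other minima of $K$ are at least $\mu_1$. Now apply \eqref{mink} to $K$.
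\end{proof}

\begin{lem} \label{aniso}
Let $V$ be a positive definite space of dimension $k \geq 3$ over $\Q$. There are a subspace $W$ and a prime $p$ such that $W_p$ is anisotropic, with $\dim W = 3$ if $k \leq 4$ and $\dim W = 4$ if $k \geq 5$.
\end{lem}

\begin{proof}
A positive definite quaternary space of square discriminant is similar to $\langle 1, a, b, ab \rangle$ for some $a, b > 0$. As $(-a,-b)_\infty = -1$, Hilbert reciprocity gives a prime $p$ with $(-a,-b)_p = -1$, and the space is anisotropic at this $p$. If $k \leq 4$, take any ternary subspace $W$ and apply this to $W \perp \langle d(W) \rangle$. If $k \geq 5$, take any quinary subspace $U$. By (F1) we can write $U \cong \langle d(U) \rangle \perp W$, and then $W$ has square discriminant.
\end{proof}

For a primitive sublattice $N$ of $L$, let $\pi_N$ denote the orthogonal projection of $\Q L$ onto the orthogonal complement of $\Q N$. Then $\pi_N L$ is a lattice on that complement, and it is isomorphic to $L/N$ as a group.

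\begin{lem} \label{project}
Let $N$ be a primitive sublattice of $L$ of rank $r-1$. The relation $\pi_N K = \Z y$ is a bijection between the primitive sublattices $K \supseteq N$ of $L$ of rank $r$ and the pairs $\pm y$ of primitive vectors of $\pi_N L$. Moreover, $d(K) = d(N)\, Q(y)$.
\end{lem}

\begin{proof}
The sublattices $K \supseteq N$ of $L$ correspond to the sublattices $\pi_N K$ of $\pi_N L$, and $L/K \cong \pi_N L/\pi_N K$. This gives the bijection. A basis of $N$ and a vector $x \in K$ with $\pi_N x = y$ form a basis of $K$, and replacing $x$ by $y$ does not change its Gram determinant.
\end{proof}

\begin{lem} \label{obstruction}
Let $N$ be a primitive sublattice of rank $r-1$ of a lattice $M$, and suppose that the orthogonal complement $W$ of $\Q N$ in $\Q M$ is anisotropic at $p$. Then there is an integer $e$ such that $\ord_p d(K) \leq e$ for every primitive sublattice $K$ of $M$ of rank $r$ which primitively represents $N$.
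\end{lem}

\begin{proof}
Each such $K$ contains a primitive sublattice $N'$ of $M$ isometric to $N$. Since $M$ is positive definite, there are only finitely many such $N'$, so we may fix one. By Witt's theorem, the lattice $P = \pi_{N'} M$ spans a space isometric to $W$. Hence $Q$ has no zero on the compact set $P_p \setminus pP_p$, and $\ord_p Q$ is bounded there. By Lemma \ref{project}, $d(K) = d(N)\, Q(y)$ for some $y$ in this set.
\end{proof}

\section{Changing a lattice at one prime}

The next proposition is the main step. Note that the exponents in it do not depend on $L$, and that $p = 2$ is allowed.

\begin{prop} \label{key}
Let $L$ be a strictly $r$-regular lattice of rank at least $r+4$, and let $N \subseteq J$ be primitive sublattices of $L$ of ranks $r-1$ and $r$. For every prime $p$ and every integer $j \geq 1$, there is a primitive sublattice $K$ of $L$ of rank $r$ which primitively represents $N$ and satisfies
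\[
d(K) = s^2 d(J) \quad \text{for some } s \in \{p^j, p^{j+3}\}.
\]
\end{prop}

\begin{proof}
Put $\pi = \pi_N$ and $P = \pi L$. By Lemma \ref{project}, $\pi J = \Z y$ with $y$ primitive in $P$. The rank of $P$ is at least $5$, so by (F1) there is $v \in P_p \setminus pP_p$ with $Q(v) = 0$. Setting $\beta = 2B(v,y)/Q(y) \in \Q_p$, we have
\[
Q(v + ty) = (t^2 + \beta t)\, Q(y) \qquad (t \in \Q_p).
\]
For at least one $s \in \{p^j, p^{j+3}\}$, the orders $\ord_p(2s)$ and $\ord_p(\beta)$ differ by $2$ or more, where $\ord_p(0) = \infty$. For this $s$, one of the squares $\beta^2$ and $(2s)^2$ is the other multiplied by an element of $p^4\Z_p$. So $\beta^2 + 4s^2$ is a square by (F2), and the equation
\[
t^2 + \beta t = s^2
\]
has both roots in $\Q_p$. Their product is $-s^2$, so one root $t$ lies in $p\Z_p$. Then $z = v + ty$ belongs to $P_p \setminus pP_p$, and $Q(z) = Q(sy) \neq 0$.

By Witt's theorem, some isometry $\sigma$ of $\Q_p P$ sends $z$ to $sy$. Extend $\sigma$ to $\Q_p L$ by the identity on $\Q_p N$, so that it commutes with $\pi$. There is a lattice $L'$ on $\Q L$ with
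\[
L'_p = \sigma L_p, \qquad L'_q = L_q \quad (q \neq p);
\]
see \cite[81:14]{OM}. It belongs to $\gen(L)$. Since $\sigma$ fixes $\Q_p N$ pointwise, $N$ is a primitive sublattice of $L'$. The vector $sy = \sigma z$ is primitive in $(\pi L')_p = \sigma P_p$. It is also primitive in $(\pi L')_q = P_q$ for $q \neq p$, because $s$ is a unit at $q$. Hence $sy$ is a primitive vector of $\pi L'$.

Lemma \ref{project} now gives a primitive sublattice $K' \supseteq N$ of $L'$ of rank $r$ with $d(K') = d(N)\, Q(sy) = s^2 d(J)$. As $L$ is strictly $r$-regular, $K'$ is isometric to a primitive sublattice $K$ of $L$.
\end{proof}

\section{Bounding the first three minima} \label{three}

In this section all implied constants are absolute. We use the P\'olya--Vinogradov inequality \cite[Chapter 23]{Da}: for every nonprincipal Dirichlet character $\chi$ modulo $q$ and every $X > 0$,
\begin{equation} \label{PV}
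\sum_{1 \leq u \leq X} \chi(u) \ll \sqrt{q}\, \log q.
\end{equation}
All that matters about the exponent in the next lemma is that it is less than $1/3$.

\begin{lem} \label{small}
Let $L$ be a normalized lattice with a ternary sublattice $T$ of discriminant $D$. Then some lattice in $\gen(L)$ represents a positive integer $\ll D^{3/10}$.
\end{lem}

\begin{proof}
Let $a$ be the product of the odd primes whose squares divide $D$, so that $a \leq D^{1/2}$. For each prime $p \mid 2a$, the normalized lattice $L$ represents an integer $2c_p$ with $p \nmid c_p$. Choose an integer $c$ with $c \equiv c_2 \pmod 8$ and $c \equiv c_p \pmod p$ for all $p \mid a$. Call a positive integer $t$ \emph{admissible} if it is prime to $2D$ and $ct$ is a square modulo $8a$.

If $t$ is admissible, then every $L_p$ represents $2t$. For $p \mid 2a$ this holds because $t/c_p$ is the square of a $p$-adic unit, by (F2). For the other primes it follows from (F3): either $p \nmid D$ and $T_p$ is unimodular, or $\ord_p D = 1$, in which case $T_p$ has a binary unimodular sublattice and $2t$ is a unit. By (F4), it remains to find an admissible $t \ll D^{3/10}$.

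Let $\omega$ be the number of primes dividing $2D$, and let $G$ be the group of real characters modulo $8a$. Then $|G| \leq 2^{\omega+1}$. By orthogonality, the number $A(X)$ of admissible $t \leq X$ satisfies
\[
|G|\, A(X) = \sum_{\chi \in G} \chi(c)\, S(\chi), \qquad
S(\chi) = \sum_{\substack{1 \leq t \leq X \\ \gcd(t, 2D) = 1}} \chi(t).
\]
We apply inclusion--exclusion over the $2^\omega$ squarefree divisors $h$ of $2D$. For the principal character it gives
\[
S(\chi) \geq X \prod_{p \mid 2D} (1 - p^{-1}) - 2^\omega \geq 2^{-\omega} X - 2^\omega.
\]
For any other $\chi$, it expresses $S(\chi)$ as the sum of the $2^\omega$ terms $\pm \chi(h) \sum_{u \leq X/h} \chi(u)$, to which \eqref{PV} applies. Therefore
\[
|G|\, A(X) \geq 2^{-\omega} X - O\bigl(4^\omega \sqrt{a}\, \log (8a)\bigr),
\]
and there is an admissible $t \ll 8^\omega D^{1/4} \log(8D)$. The divisor bound gives $2^\omega \ll D^{1/100}$, so $t \ll D^{3/10}$.
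\end{proof}

\begin{prop} \label{mu3}
If $L$ is a normalized strictly $2$-regular lattice of rank at least $6$, then $\mu_3 \ll 1$.
\end{prop}

\begin{proof}
Let $r$ be $1$ or $2$. By Lemma \ref{descent}, we may apply Proposition \ref{key} with $N = M_{r-1}$, $J = M_r$, $p = 2$ and $j = 1$. It yields a primitive sublattice $K$ of rank $r$ with $d(M_r) < d(K) \leq 2^8 d(M_r)$. Thus $K$ and $M_r$ are distinct primitive sublattices of the same rank, and so $K \not\subseteq M_r$. By Lemma \ref{escape} and \eqref{mink},
\[
\mu_1^{r-1} \mu_{r+1} \ll d(M_r) \leq \mu_1 \cdots \mu_r.
\]
The two values of $r$ give $\mu_3 \ll \mu_2 \ll \mu_1$. In particular, $d(M_3) \ll \mu_1^3$.

By Lemma \ref{small} with $T = M_3$, some $L' \in \gen(L)$ has $\mu_1(L') \ll \mu_1^{9/10}$. A shortest nonzero vector of $L'$ is primitive and $L$ is strictly $1$-regular, so $L$ represents $\mu_1(L')$. Hence $\mu_1 \ll \mu_1^{9/10}$, and it follows that $\mu_3 \ll \mu_1 \ll 1$.
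\end{proof}

\section{Proof of the main theorem} \label{proof}

\begin{prop} \label{step}
Let $n \geq 2$, and let $L$ be an integral strictly $n$-regular lattice of rank at least $n+4$. For $3 \leq k \leq n+3$, the minimum $\mu_{k+1}$ has an upper bound that depends only on the isometry class of $M_k$.
\end{prop}

\begin{proof}
Put $M = M_k$. Choose $W \subseteq \Q M$ and $p$ as in Lemma \ref{aniso}, and let $N$ be the primitive sublattice of all vectors of $M$ orthogonal to $W$. Write $r-1$ for its rank. Then $r = k-2 \leq 2$ if $k \leq 4$, and $r = k-3$ if $k \geq 5$. In both cases $r \leq n$, so $L$ has rank at least $r+4$ and is strictly $r$-regular by Lemma \ref{descent}. Choose a primitive sublattice $J \supseteq N$ of $M$ of rank $r$, an integer $e$ as in Lemma \ref{obstruction}, and an integer $j \geq 1$ with $2j > e$. All these choices involve $M$ alone.

Since $M$ is primitive in $L$, so are $N$ and $J$. Let $K$ be the sublattice given by Proposition \ref{key}. As $d(J)$ is an integer, $\ord_p d(K) \geq 2j > e$. If $K$ were contained in $M$, it would be primitive in $M$, contrary to the choice of $e$. So Lemma \ref{escape} applies, and since $\mu_1 \geq 1$ it gives
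\[
\mu_{k+1} \leq C_r\, d(K) \leq C_r\, p^{2j+6}\, d(J). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ range over the normalized strictly $n$-regular lattices of rank $n+4$. By Lemma \ref{descent} and Proposition \ref{mu3}, $\mu_3$ is bounded. Suppose that $\mu_k$ is bounded for some $k$ with $3 \leq k \leq n+3$. Then $d(M_k) \leq \mu_k^k$ is bounded, so $M_k$ lies in one of finitely many isometry classes, and $\mu_{k+1}$ is bounded by Proposition \ref{step}. By induction, $\mu_{n+4}$ is bounded. Hence $d(L)$ is bounded by \eqref{mink}, which leaves finitely many isometry classes for $L$.
\end{proof}

\end{document}
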